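# Proper holomorphic maps avoiding convex sets: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič constructed proper holomorphic maps from Stein manifolds of dimension $m<n$ to $\mathbb C^n$, with approximation, that avoid certain convex sets containing no real line. We prove their theorem for every closed convex set containing no *complex* line. We then determine, for each $m<n$, exactly which closed convex sets can be avoided. We also solve their problem on epigraphs of sublinear growth, where the threshold turns out to be logarithmic. The main new tool is an approximate Riemann–Hilbert theorem for sources of arbitrary dimension.

## 1. Introduction

Stein manifolds are assumed connected and of positive dimension. We write $\mathbb B^m$ for the open unit ball of $\mathbb C^m$, $\mathbb D$ for the unit disc, $\langle\cdot,\cdot\rangle$ for the Hermitian product, and $\mathring K$, $bK$ for interior and boundary. Lines and hyperplanes are affine.

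### Previous results

A closed convex set $E\subset\mathbb C^n$ has *bounded convex exhaustion hulls* (BCEH) if $\operatorname{Conv}(E\cup L)\setminus E$ is bounded for every compact convex $L$. The best previous result known to me for general Stein sources is the following.

**Theorem** (Drinovec Drnovšek–Forstnerič [DF, Theorem 1.3]). *Let $E\subsetneq\mathbb C^n$ be an unbounded closed convex set with BCEH. Let $X$ be a Stein manifold of dimension $m<n$, let $K\subset X$ be compact and $\mathcal O(X)$-convex, and let $f$ be a holomorphic map from a neighbourhood of $K$ to $\mathbb C^n$ with $f(bK)\cap E=\varnothing$. Then $f$ is a uniform limit on $K$ of proper holomorphic maps $F:X\to\mathbb C^n$ with $F(X\setminus\mathring K)\cap E=\varnothing$. These can be chosen to be immersions if $2m\le n$ and embeddings if $2m<n$.*

The same holds for compact convex sets [FR] and for epigraphs of nonnegative convex functions with nonempty compact zero set [DF, Corollary 1.4]. None of these sets contains a real line.

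Convex sets containing lines have been studied for one-dimensional sources. Drinovec Drnovšek [Dr] classified the closed convex sets in $\mathbb C^2$ whose complement is filled by proper discs; see also [FG, AL]. Nikolov and Pflug [NP] showed that every finite subset of $\mathbb C^n\setminus E$ lies on a properly embedded copy of $\mathbb C$ avoiding $E$ if and only if $E$ is a complex hyperplane or contains none.

### New results

**Theorem A.** *The theorem above holds for every nonempty closed convex set $E\subset\mathbb C^n$ containing no complex line. Moreover, $F$ can be chosen so that $\operatorname{dist}(F(x),E)\to\infty$ as $x\to\infty$ in $X$.*

New cases include $\mathbb R^n$, convex tubes whose base contains no line, products of $n$ half-planes, and the set $\{\operatorname{Im}z_n\ge|z_1|^2+\dots+|z_{n-1}|^2\}$.

If $E$ contains complex lines, topological obstructions can occur. For example, take $E=\{z_1=0\}$, the unit circle $K\subset\mathbb R^2\subset\mathbb C^2=X$, and $f_1=x_1+ix_2$. As usual in Oka theory, we therefore start from a continuous solution.

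**Definition.** Let $\Omega\subset\mathbb C^n$ be open. An *$\Omega$-pair* $(K,f)$ on a Stein manifold $X$ consists of a nonempty compact $\mathcal O(X)$-convex set $K$ and a continuous map $f:X\to\mathbb C^n$, holomorphic near $K$, with $f(X\setminus\mathring K)\subset\Omega$.

The set $E=\mathbb C^n\setminus\Omega$ is *$m$-avoidable* if, for every $\Omega$-pair $(K,f)$ on every Stein manifold $X$ of dimension $m$, the map $f$ is a uniform limit on $K$ of proper holomorphic maps $F:X\to\mathbb C^n$ with $F(X\setminus\mathring K)\subset\Omega$.

**Theorem B.** *Let $\varnothing\ne E\subsetneq\mathbb C^n$, $n\ge2$, be closed and convex.*

1. *$E$ is $(n-1)$-avoidable if and only if it contains no complex line or is a complex affine subspace.*
2. *For $1\le m\le n-2$, $E$ is $m$-avoidable if and only if it contains no complex hyperplane or is a complex hyperplane.*

*In all positive cases the maps can be chosen to be immersions if $2m\le n$ and embeddings if $2m<n$.*

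Write $z=(z',z_n)$ and $E_\phi=\{\operatorname{Im}z_n\ge\phi(z',\operatorname{Re}z_n)\}$. Problem 1.5 of [DF] asks whether their theorem holds for some $\phi\ge0$ of sublinear growth, and whether such a set in $\mathbb C^2$ can be avoided by a proper holomorphic disc. Both answers are yes.

**Corollary C.**

1. *The conclusion of [DF, Theorem 1.3] holds for $E_\phi$ with $\phi=c\log(1+|z'|^2)$, for every $c>0$.*
2. *If $\phi\ge0$ is continuous and $\phi(x)=o(\log|x|)$ at infinity, then every closed complex hypersurface disjoint from $E_\phi$ is a union of hyperplanes $\{z_n=\mathrm{const}\}$. In particular, no proper holomorphic map $\mathbb B^{n-1}\to\mathbb C^n$ avoids $E_\phi$.*

**Corollary D.** *Every Stein manifold of dimension $m$ admits a proper holomorphic map to $\mathbb C^{m+1}$ and a proper holomorphic immersion into $\mathbb C^{2m}$, both with nowhere vanishing components. It also admits a proper pluriharmonic map to $\mathbb R^{m+1}$.*

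The immersion statement answers [F2, Problem 3.6]. The last statement improves the target $\mathbb R^{2m}$ of [F2, Corollary 3.5]. The case $m=1$ is known [FG, AL].

As in [DF], we alternate between pushing the boundary outwards and extending by the Oka principle. The pushing step is new. It rests on Theorem 3.2, which lets us push along an arbitrary continuous family of holomorphic $m$-balls.

## 2. Quoted results

A complex manifold $Y$ is *Oka* if holomorphic maps to $Y$ from neighbourhoods of compact convex sets $C\subset\mathbb C^l$ can be approximated on $C$ by entire maps. This property passes to products, and up and down holomorphic coverings [F1]. Besides classical Stein theory, we use the following.

**(Q1)** (Bishop [B]; [GR, Ch. VII, §C].) Let $X$ be Stein of dimension $m$, and let $U$ be a neighbourhood of a compact $\mathcal O(X)$-convex set $K$. There are a holomorphic map $p:X\to\mathbb C^m$ and a union $V$ of components of $p^{-1}(\mathbb D^m)$ with $K\subset V\Subset U$.

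**(Q2)** ([F3, Theorem 1.3]; [DF, Theorem 4.1].) If $\Omega\subset\mathbb C^n$ is Oka and $(K,f)$ is an $\Omega$-pair on $X$, then $f$ is a uniform limit on $K$ of holomorphic maps $F:X\to\mathbb C^n$ with $F(X\setminus\mathring K)\subset\Omega$.

**(Q3)** (Kusakabe [K1, Theorems 2.2 and 1.4].) A manifold $Y$ is Oka if either of the following holds.

- Every holomorphic map $f$ from a neighbourhood of a compact convex set $C\subset\mathbb C^l$ to $Y$ has a dominating spray. This is a holomorphic map $s:U\times\mathbb C^N\to Y$, with $U$ a neighbourhood of $C$, such that $s(x,0)=f(x)$ and $s(x,\cdot)$ is a submersion at $0$.
- $Y$ is covered by Oka open sets whose complements are closed complex subvarieties.

**(Q4)** (Kusakabe [K3, Theorem 4.2], with [K2, Theorem 1.3].) Let $Y\subset\mathbb C^d$ be open and $k\ge2$. Let $S\subset Y\times\mathbb C^k$ be such that $S\cap(A\times\mathbb C^k)$ is compact and polynomially convex for every closed ball $A\subset Y$. Then the projection $(Y\times\mathbb C^k)\setminus S\to Y$ has the Oka property. In particular, a continuous lift of a holomorphic map $\mathbb C^l\to Y$ that is holomorphic near a compact convex set can be approximated on that set by holomorphic lifts.

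## 3. A Riemann–Hilbert theorem in every dimension

We first construct a substitute in $\mathbb C^m$ for the function $z^N$ on the disc. Sorting peak functions into boundedly many classes is an idea from earlier constructions of proper maps; see [H, Do]. All polynomials below are holomorphic.

**Lemma 3.1.** *Given $\eta>0$ and finitely many continuous functions $a_l$ on $2\overline{\mathbb B}^m$, there is a polynomial map $\gamma:\mathbb C^m\to\mathbb C^m$ such that:*

- *$W=\{|\gamma|\le1\}\subset2\mathbb B^m$;*
- *$|\gamma|<\eta$ on $\frac12\overline{\mathbb B}^m$;*
- *each $a_l\gamma$ is within $\eta$ of a polynomial map, uniformly on $W$.*

*Proof.* Since $|\gamma|\le1$ on $W\subset2\mathbb B^m$, the Stone–Weierstrass theorem reduces us to finitely many functions $a_l=\bar z^\beta$.

Put $q=2m+3$. Fix unit vectors $v_\sigma\in\mathbb C^m$, $\sigma\in(\mathbb Z/q)^m$, any $m$ of which are linearly independent. There is $c\in(0,1)$, depending only on these vectors, such that
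$$\Big|\sum_{\sigma\in I}t_\sigma v_\sigma\Big|\ge2c\max_{\sigma\in I}|t_\sigma|\qquad\text{whenever }\#I\le m.\tag{1}$$

*Step 1: monomials.* Let $d$ be a large integer and $\mathcal A=\{\alpha\in\mathbb N_0^m:|\alpha|=d\}$. Choose $c_\alpha>0$ very close to $(d!/\alpha!)^{1/2}$, in particular within a factor $2$, with the numbers $\log c_\alpha$ linearly independent over $\mathbb Q$. Put
$$M_\alpha(z)=c_\alpha z^\alpha,\qquad \mu=\max_\alpha|M_\alpha|.$$
Call $\alpha$ *dominant* at $z\ne0$ if $|M_\alpha(z)|\ge\theta\mu(z)$. If $\theta<1$ is close enough to $1$, the following two facts hold.

First, at most $m$ indices are dominant at any point. Any $m+1$ distinct indices satisfy a nontrivial integer relation $\sum k_l\alpha^l=0$, and then $\sum k_l=0$. Fix one such relation for each of the finitely many $(m+1)$-element subsets of $\mathcal A$. If all the $\alpha^l$ were dominant at $z$, then
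$$0<\Big|\sum k_l\log c_{\alpha^l}\Big|=\Big|\sum k_l\log\frac{|M_{\alpha^l}(z)|}{\mu(z)}\Big|\le\log\frac1\theta\,\sum|k_l|.$$
This is false for $\theta$ near $1$.

Second, a dominant $\alpha$ satisfies $\alpha_i|z_j|^2\le(\alpha_j+2)|z_i|^2$ for all $i,j$. This is trivial if $i=j$ or $\alpha_i=0$. Otherwise, compare $\alpha$ with $\alpha'=\alpha-e_i+e_j$ and use that $(c_{\alpha'}/c_\alpha)^2$ is close to $\alpha_i/(\alpha_j+1)$.

Summing this inequality over either index, with $x_i=|z_i|^2/|z|^2$, gives
$$d\,x_i-2\le\alpha_i\le(d+2m)x_i.\tag{2}$$
Hence distinct indices dominant at the same point have distinct residues $[\alpha]\in(\mathbb Z/q)^m$.

*Step 2: the map.* Set
$$\gamma=\sum_{\alpha\in\mathcal A}M_\alpha^N\,v_{[\alpha]}.$$
By Step 1 and (1), for large $N$ we have $|\gamma|\ge(2c-\theta^N\#\mathcal A)\mu^N\ge c\mu^N$. Thus
$$\mu^N\le1/c\quad\text{on }W.\tag{3}$$
The identity $\sum(d!/\alpha!)|z^\alpha|^2=|z|^{2d}$ and the bound $\#\mathcal A\le(d+1)^m$ show that $\mu(z)^{1/d}/|z|\to1$ uniformly as $d\to\infty$. Given $\delta\in(0,\frac12)$, we may therefore take $d$ large and then $N$ large so that
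$$\mu\le\tfrac12\ \text{ on }(1-\delta)\overline{\mathbb B}^m,\qquad W\subset(1+\delta)\overline{\mathbb B}^m.$$
The first two assertions follow for large $N$.

*Step 3: multiplication by $\bar z^\beta$.* Let $b_\alpha(z)$ be the vector with components $b_{\alpha,i}=\alpha_i/(d\,z_i)$, interpreted as $0$ if $\alpha_i=0$. If $\alpha$ is dominant at $z$, then
$$\Big|b_{\alpha,i}(z)-\frac{\bar z_i}{|z|^2}\Big|\le\frac{\max\{\sqrt{2/d},\,2m/d\}}{|z|}.\tag{4}$$
Indeed, if $z_i=0$ both terms on the left vanish. Otherwise the left side equals $|t-1|\sqrt{x_i}/|z|$ with $t=\alpha_i/(d\,x_i)\ge0$. By (2), $t\le1+2m/d$ and $(1-t)x_i\le2/d$, which gives (4).

Now fix $\delta$ so small and $d$ so large that $|b_\alpha(z)^\beta-\bar z^\beta|<c\eta/(2m)$ for the given $\beta$, whenever $\alpha$ is dominant at $z$ and $\big||z|-1\big|\le\delta$. For $N\ge|\beta|$, the map
$$H_\beta=\sum_\alpha b_\alpha^\beta M_\alpha^Nv_{[\alpha]}$$
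is polynomial. We estimate $H_\beta-\bar z^\beta\gamma$ term by term at $z\in W$.

If $|z|\ge1-\delta$, the dominant terms contribute less than $\eta/2$, by (3). For the remaining terms, and for all terms when $|z|<1-\delta$, we have $|M_\alpha(z)|\le\max\{\frac12,\theta c^{-1/N}\}$. Each such term is bounded by $C|M_\alpha(z)|^{N-|\beta|}$ with $C$ independent of $N$, because $b_\alpha^\beta M_\alpha^{|\beta|}$ is a polynomial. Their sum tends to $0$ uniformly as $N\to\infty$. ∎

**Theorem 3.2.** *Let $X$ be a Stein manifold of dimension $m$ and $U$ an open neighbourhood of a compact $\mathcal O(X)$-convex set $K$. Let $s:U\times\mathbb C^m\to\mathbb C^n$ be continuous and holomorphic in the second variable, with $f=s(\cdot,0)$ holomorphic. For every $\varepsilon>0$ there are a compact $\mathcal O(X)$-convex set $P\subset U$ with $K\subset\mathring P$, and holomorphic maps $g:X\to\mathbb C^m$ and $F:U\to\mathbb C^n$, such that*
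$$|g|<\varepsilon\text{ on }K,\qquad |g|\le1\text{ on }P,\qquad |g|=1\text{ on }bP,$$
$$|F(x)-s(x,g(x))|<\varepsilon\quad\text{for all }x\in P.$$

*Proof.* Take $p$ and $V$ from (Q1), and replace each $p_j$ by $3p_j^k$ with $k$ large. Then $p:V\to3\mathbb D^m$ is proper, so it has finite fibres, and $|p|\le\frac12$ on $K$. The set $Z=V\cap p^{-1}(2\overline{\mathbb B}^m)$ is compact.

Every continuous map $Z\to\mathbb C^n$ is a uniform limit of finite sums $\sum(a_l\circ p)h_l$, with $a_l$ continuous on $2\overline{\mathbb B}^m$ and $h_l\in\mathcal O(X)^n$. To see this, interpolate the map on each fibre by an element of $\mathcal O(X)^n$. This element approximates the map on nearby fibres, and we patch with a partition of unity on $2\overline{\mathbb B}^m$.

Apply this to the coefficients of a Taylor polynomial of $s(x,\cdot)$. We obtain a finite sum, with all multi-indices $\nu_l\ne0$, such that
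$$\Big|s(x,\zeta)-f(x)-\sum_l a_l(p(x))\,\zeta^{\nu_l}h_l(x)\Big|<\varepsilon/2\quad\text{on }Z\times\overline{\mathbb B}^m.$$
Apply Lemma 3.1 to the $a_l$ with a small $\eta<\min\{1,\varepsilon\}$. Since $\nu_l\ne0$ and $|\gamma|\le1$ on $W$, there are polynomials $H_l$ with $|H_l-a_l\gamma^{\nu_l}|\le\eta$ on $W$. Put
$$P=V\cap p^{-1}(W),\qquad g=\gamma\circ p,\qquad F=f+\sum_l(H_l\circ p)h_l.$$
For small $\eta$ all the stated estimates hold, and $K\subset V\cap\{|g|<1\}\subset\mathring P$.

Finally, the hull $\widehat P$ lies in $\{|g|\le1\}$, in which $P$ is open and closed. Apply the Oka–Weil theorem on $\widehat P$ to the function equal to $0$ near $P$ and to $1$ near $\widehat P\setminus P$. This shows $\widehat P=P$. ∎

## 4. A criterion for avoidability

In this section $X$ is a Stein manifold of dimension $m$.

**Lemma 4.1.** *Let $\Omega'\subset\Omega\subset\mathbb C^n$ be open, let $(K,f)$ be an $\Omega$-pair, and let $O$ be an open neighbourhood of $bK$. Let $s:O\times\mathbb C^m\to\mathbb C^n$ be continuous and holomorphic in the second variable, with*
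$$s(x,0)=f(x),\qquad s(x,\overline{\mathbb B}^m)\subset\Omega,\qquad s(x,b\mathbb B^m)\subset\Omega'\qquad(x\in O).$$
*Then there is an $\Omega$-pair $(P,F)$ with $K\subset\mathring P$, $F(bP)\subset\Omega'$, and $F$ arbitrarily close to $f$ on $K$.*

*Proof.* Take a cutoff $\chi:X\to[0,1]$ with compact support in $O$ and $\chi=1$ near $bK$. Put $\tilde s(x,\zeta)=s(x,\chi(x)\zeta)$ for $x\in O$, and $\tilde s(x,\zeta)=f(x)$ otherwise. Choose a neighbourhood $U\Subset X$ of $K$ on which $f$ is holomorphic and such that $\chi=1$ on $L=\overline U\setminus\mathring K$. The sets $\tilde s(L\times\overline{\mathbb B}^m)\subset\Omega$ and $\tilde s(L\times b\mathbb B^m)\subset\Omega'$ are compact.

Apply Theorem 3.2 to $\tilde s$ with a small $\varepsilon$, obtaining $P$, $g$ and a holomorphic map $F_0$. The continuous map
$$G(x)=\tilde s\big(x,\,g(x)/\max\{1,|g(x)|\}\big)$$
sends $X\setminus\mathring K$ into $\Omega$. Let $\psi$ be a cutoff equal to $1$ near $P$ and supported in $\{x\in U:|F_0-G|<\varepsilon\}$. For small $\varepsilon$, the map $F=G+\psi(F_0-G)$ has the required properties. ∎

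**Lemma 4.2.** *Let $O\subset X$ be open and let $\nu:O\to\mathbb C^l\setminus\{0\}$ be smooth, with $l>m$. Then there are complex linear isometries $A(x):\mathbb C^{l-1}\to\nu(x)^\perp$ depending continuously on $x$.*

*Proof.* Since $2m<2l-1$, Sard's theorem shows that $\nu/|\nu|$ omits a point of $S^{2l-1}$. The bundle $v\mapsto v^\perp$ is trivial over the punctured sphere. ∎

We shall restrict such isometries to $\mathbb C^m\subset\mathbb C^{l-1}$ without comment.

**Proposition 4.3.** *Let $\Omega_0\supset\Omega_1\supset\cdots$ be open sets in $\mathbb C^n$ such that every compact set misses some $\Omega_j$. Assume that for every $j\ge0$:*

*(i) $\Omega_{j+1}$ is Oka;*

*(ii) for every compact $L\subset\Omega_{j+1}$ there is a continuous map $r:\Omega_j\to\Omega_{j+1}$ equal to the identity near $L$;*

*(iii) for every $\Omega_j$-pair $(K,f)$ on $X$ there is an $\Omega_j$-pair $(P,G)$ with $K\subset P$, $G(bP)\subset\Omega_{j+1}$, and $G$ arbitrarily close to $f$ on $K$.*

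*Then for every $\Omega_0$-pair $(K,f)$, the map $f$ is a uniform limit on $K$ of proper holomorphic maps $F:X\to\mathbb C^n$ such that $F(X\setminus\mathring K)\subset\Omega_0$ and every set $F^{-1}(\mathbb C^n\setminus\Omega_j)$ is compact. They can be chosen to be immersions if $2m\le n$ and embeddings if $2m<n$.*

*Proof.* Put $(K_0,f_0)=(K,f)$. Given an $\Omega_j$-pair $(K_j,f_j)$, take $(P,G)$ from (iii), and take $r$ from (ii) with $L=G(bP)$. Replacing $G$ by $r\circ G$ outside $P$ gives an $\Omega_{j+1}$-pair. By (Q2), we can approximate $G$ on $P$ by a holomorphic map $f_{j+1}:X\to\mathbb C^n$ with
$$f_{j+1}(X\setminus\mathring P)\subset\Omega_{j+1},\qquad f_{j+1}(X\setminus\mathring K_j)\subset\Omega_j.\tag{5}$$
Choose a compact $\mathcal O(X)$-convex set $K_{j+1}$ containing $P$ in its interior, in such a way that the $K_j$ exhaust $X$.

If $2m\le n$ (respectively $2m<n$), general position lets us approximate $f_{j+1}$ near $K_{j+1}$ by a holomorphic immersion (respectively an injective one). We patch this map to $f_{j+1}$ outside a neighbourhood of $K_{j+1}$ with a cutoff, keeping (5). In every case $(K_{j+1},f_{j+1})$ is an $\Omega_{j+1}$-pair.

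The inclusion $f_{j+1}(K_{j+1}\setminus\mathring K_j)\subset\Omega_j$ is stable under holomorphic perturbations that are small on $K_{j+1}$. So is the property of being an immersion, or an injective immersion, on $K_j$. If the errors decrease fast enough, the $f_j$ therefore converge to a holomorphic map $F$ with all these properties. In particular $F(X\setminus\mathring K_j)\subset\Omega_j$ for every $j$, so $F$ is proper. ∎

## 5. Convex sets without complex lines

Throughout this section, $n\ge2$, $E\subset\mathbb C^n$ is a nonempty closed convex set containing no complex line, and $\Omega=\mathbb C^n\setminus E$.

The real vector space $\Lambda=\{v:E+\mathbb Rv=E\}$ satisfies $\Lambda\cap i\Lambda=0$, so $\dim_{\mathbb R}\Lambda\le n$. Let $\pi$ be the orthogonal projection onto its real orthogonal complement $\Lambda'$. Then $E=\Lambda\times\pi(E)$, and $\pi(E)$ is a closed convex set containing no real line.

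**Lemma 5.1.** *$\Omega$ is $(n-2)$-connected.*

*Proof.* If $\pi(E)$ is compact, then $\Omega$ is homotopy equivalent to a sphere of dimension $\dim\Lambda'-1\ge n-1$.

Otherwise there is $v\notin\Lambda$ with $E+\mathbb R_+v=E$. Some real linear form $\ell$ that is bounded above on $E$ has $\ell(v)<0$. The translations by $-tv$, $t\ge0$, map $\Omega$ into itself. They eventually carry any compact set into the half-space $\{\ell>\sup_E\ell\}\subset\Omega$. So all homotopy groups vanish. ∎

The next proposition is due to Forstnerič and Wold [FW2] when $\Lambda=0$. Du, Guo, Wang and Xie treated tubes with compact base, and preimages of compact polynomially convex sets under the coordinatewise exponential map [DGWX1, DGWX2]. The proof below is their Hamiltonian transport method, which builds on [FW1], adapted to an arbitrary finite family of exponentials.

**Proposition 5.2.** *$\Omega$ is Oka.*

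*Proof.* The complex linear forms whose real part is bounded above on $E$ span the dual of $\mathbb C^n$, since otherwise $E$ would contain a complex line. So we may assume that $\sup_E\operatorname{Re}z_j<0$ for all $j$. Let $Q=\{\operatorname{Re}z_j\le0\text{ for all }j\}$.

*Step 1: a model.* The automorphism
$$(z_1,z_2)\mapsto\big(z_2,\ \tfrac12z_1-1+4e^{z_2-2}-2e^{2z_2-4}\big)$$
maps $\{\operatorname{Re}z_1\le0,\ \operatorname{Re}z_2\le0\}$ into itself, because $4e^{-2}+2e^{-4}<1$. It fixes $(2,2)$, with eigenvalues $\pm1/\sqrt2$. The basin of an attracting fixed point of an automorphism of $\mathbb C^2$ is biholomorphic to $\mathbb C^2$ [RR]. Multiplying this basin by $\mathbb C^{n-2}$, we get a biholomorphism $\Theta:\mathbb C^n\to G$ onto a domain $G$ disjoint from $Q$.

*Step 2: setup.* Let $f$ be a holomorphic map to $\Omega$ from a convex open neighbourhood $U$ of a compact convex set $C\subset\mathbb C^l$. We shall find automorphisms $\Phi_x$ of $\mathbb C^n$, depending holomorphically on $x$, such that
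$$\Phi_x(E)\subset Q,\qquad\Phi_x(f(x))\in G\qquad(x\in C).\tag{6}$$
Then
$$(x,\zeta)\mapsto\Phi_x^{-1}\Theta\big(\Theta^{-1}(\Phi_x(f(x)))+\zeta\big)$$
is a dominating spray over $f|_{\mathring C}$ with values in $\Omega$. Since $C$ may first be enlarged slightly, (Q3) then finishes the proof.

As $\Omega$ is connected, there is a homotopy of holomorphic maps $f_t:U\to\Omega$ from $f_0=f$ to a constant $f_1\in G$. Put $\lambda_j=z_j$ for $j\le n$. By separation and compactness, there are further complex affine functions $\lambda_{n+1},\dots,\lambda_N$ with $\sup_E\operatorname{Re}\lambda_i<0$ such that
$$D=\{\operatorname{Re}\lambda_i\le0\text{ for all }i\le N\}\subset Q$$
misses every $f_t(C)$. Note that $E$ has positive distance from $\mathbb C^n\setminus D$. Put $\Psi=(e^{\lambda_1},\dots,e^{\lambda_N})$, so that $D=\Psi^{-1}(\overline{\mathbb D}^N)$.

Call a vector field on $\mathbb C^n$ with parameter $x$ *elementary* if it has the form $c(x)e^{\lambda(z)}v$, where $c$ is a polynomial, $\lambda\in\sum\mathbb N_0\lambda_i$, and $v\in\mathbb C^n$ satisfies $d\lambda(v)=0$. Its flow consists of the automorphisms $z\mapsto z+tc(x)e^{\lambda(z)}v$. For $x\in C$, the field and its $z$-derivatives are uniformly bounded on each set $\{\operatorname{dist}(z,D)\le R\}$.

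*Step 3: approximation by elementary fields.* Fix $t$. We claim that there is a tube
$$T_t=\{(x,z):x\in C,\ |z-f_t(x)|<r_t\}$$
with the following property. For every holomorphic $a:U\to\mathbb C^n$ and every $\varepsilon>0$, some finite sum $V$ of elementary fields satisfies
$$|V|<\varepsilon\text{ on }C\times D,\qquad|V(x,z)-a(x)|<\varepsilon\text{ on }T_t.\tag{7}$$

The compact sets $Z_0=C\times\overline{\mathbb D}^N$ and $Z_1=\{(x,\Psi(f_t(x))):x\in C\}$ are polynomially convex. The functions $w_i-e^{\lambda_i(f_t(x))}$ vanish on $Z_1$ and have no common zero on $Z_0$. Solve the Bézout equation for them near $Z_0$ and approximate its coefficients by polynomials. This gives a function on $U\times\mathbb C^N$, and then a polynomial, that is close to $1$ on $Z_0$ and close to $0$ on $Z_1$. By Kallin's lemma, $Z_0\cup Z_1$ is polynomially convex.

Fix a small compact polynomially convex neighbourhood $Z_0'\sqcup Z_1'$ of this union. Choose $r_t\in(0,1)$ so that $(x,\Psi(z))$ lies in the interior of $Z_1'$ for $(x,z)\in\overline{T_t}$.

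Given $j\le n$, pick $k\le n$ with $k\ne j$. Consider the function equal to $0$ near $Z_0'$ and to $a_j(x)\log(w_ke^{-f_{t,k}(x)})$ near $Z_1'$, with the principal logarithm. Approximate it by a polynomial $h(x,w)$, and put $H(x,z)=h(x,\Psi(z))$. Expanding $h$ into monomials shows that
$$\frac{\partial H}{\partial z_k}e_j-\frac{\partial H}{\partial z_j}e_k$$
is a sum of elementary fields. By the Cauchy estimates in $w$, this field is uniformly small on $C\times D$. It is close to $a_j(x)e_j$ on $T_t$, where $H$ approximates $a_j(x)(z_k-f_{t,k}(x))$. Summing over $j$ proves (7).

*Step 4: transport.* Choose $0=t_0<\dots<t_J=1$ so that, for each $i$, the graphs of $f_{t_{i-1}}$ and $f_{t_i}$ over $C$ lie in a common tube. Apply (7) in that tube with $a=f_{t_i}-f_{t_{i-1}}$, obtaining a field $V_i$.

The tubes have convex fibres. Hence, for small $\varepsilon$, the composition of the time-one maps of $V_1,\dots,V_J$ is defined on $E\cup\{f(x)\}$. It moves points of $E$ by at most $J\varepsilon$, and it sends $f(x)$ to within $J\varepsilon$ of $f_1$.

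All these trajectories stay within bounded distance of $D$, where the elementary summands and their derivatives are bounded. The Lie product formula therefore approximates the time-one maps by compositions of elementary flows, uniformly along these trajectories and for $x\in C$. This gives (6). ∎

### Proof of Theorem A

We may assume $K\neq\varnothing$. Choose a smooth strongly plurisubharmonic Morse exhaustion of $X$ with a regular sublevel set $D\supset K$ so small that $f$ is holomorphic near $\overline D$ and $f(\overline D\setminus\mathring K)\subset\Omega$. Up to homotopy, $X\setminus D$ is obtained from $bD$ by attaching cells of dimension at most $m\le n-1$. By Lemma 5.1, $f|_{\overline D}$ extends continuously to $X$ with $f(X\setminus D)\subset\Omega$. So we may assume that $(K,f)$ is an $\Omega$-pair.

Let $\delta=\operatorname{dist}(\cdot,E)$, $E_j=\{\delta\le j\}$ and $\Omega_j=\mathbb C^n\setminus E_j$. It suffices to verify the hypotheses of Proposition 4.3.

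Each $E_j$ is convex and contains no complex line, so (i) follows from Proposition 5.2. For (ii), choose $R$ with $j+1<R<\min_L\delta$. Move each point with $\delta<R$ directly away from its nearest point in $E$, until $\delta=R$. Since $E_{j+1}$ is the closed $1$-neighbourhood of $E_j$, it remains to prove (iii) for $j=0$.

*A family of convex functions.* The function $\tau=\sqrt{1+|\pi z|^2}$ is convex and $1$-Lipschitz. It is strongly plurisubharmonic because $\Lambda\cap i\Lambda=0$. Since $\pi(E_1)$ contains no line, there is a $\Lambda$-invariant real affine function $\ell$ with $\ell+2\tau\le0$ on $E_1$. (Take a large multiple of a linear form that is negative on the nonzero recession directions of $\pi(E_1)$, and subtract a constant.)

For $\kappa>0$, mollifying $\delta$ gives a smooth convex $\Lambda$-invariant function $u$ with $\delta-\kappa<u<\delta$. Put
$$\rho_t=u+\kappa\big(\ell+(1+t)\tau\big)-t,\qquad0\le t\le1.$$
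Fix $\kappa$ so small that $\rho_0>0$ on $f(bK)$. The functions $\rho_t$ are convex, strongly plurisubharmonic and $\Lambda$-invariant. They satisfy
$$\rho_t<0\text{ on }E,\qquad\rho_1<0\text{ on }E_1,\qquad\rho_{t'}-\rho_t=(t'-t)(\kappa\tau-1).\tag{8}$$

*Small holomorphic balls.* Suppose $\rho_t(z)\ge0$. Then $z$ is not a minimum of the convex function $\rho_t$, so $\nu=\nu_t(z)=(\partial\rho_t/\partial\bar z_j(z))_j$ is nonzero. For $v\perp\nu$, put
$$\sigma_{t,z}(v)=z+v-\frac12\sum_{j,k}\frac{\partial^2\rho_t}{\partial z_j\partial z_k}(z)\,v_jv_k\,\frac{\nu}{|\nu|^2}.$$
By Taylor's formula, $\rho_t(\sigma_{t,z}(v))-\rho_t(z)$ equals the Levi form of $\rho_t$ on $v$, up to $O(|v|^3)$. The set $\{(t,z):\rho_t(z)\ge0,\ \tau(z)\le\kappa^{-1}+2\}$ is compact modulo $\Lambda$. Hence there are $c,r>0$ such that on this set, for $|v|\le r$,
$$\rho_t(\sigma_{t,z}(v))\ge\rho_t(z)+c|v|^2,\qquad|\sigma_{t,z}(v)-z|\le1.\tag{9}$$
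Fix an integer $N>1/(cr^2)$. Fix a continuous $\chi:\mathbb C^n\to[0,1]$ equal to $1$ where $\tau\le\kappa^{-1}+1$ and to $0$ where $\tau\ge\kappa^{-1}+2$.

*Pushing.* Let $t'=t+1/N\le1$, and let $(K,f)$ be any $\Omega$-pair with $\rho_t\circ f>0$ on $bK$. Near $bK$, Lemma 4.2 gives isometries $A(x):\mathbb C^m\to\nu_t(f(x))^\perp$. Put
$$s(x,\zeta)=\sigma_{t,f(x)}\big(r\chi(f(x))A(x)\zeta\big).$$
For $|\zeta|\le1$, (9) gives $\rho_t(s)>0$, so $s\in\Omega$. For $|\zeta|=1$ there are two cases.

- If $\tau(f(x))\le\kappa^{-1}+1$, then (8) and (9) give $\rho_{t'}(s)>cr^2-1/N>0$.
- Otherwise $\tau(s)>\kappa^{-1}$, and (8) gives $\rho_{t'}(s)\ge\rho_t(s)>0$.

So Lemma 4.1 applies with $\Omega'=\{\rho_{t'}>0\}$. Starting at $t=0$ and applying it $N$ times, we obtain an $\Omega$-pair $(P,G)$ with $G$ close to $f$ on $K$ and $\rho_1\circ G>0$ on $bP$. By (8), $G(bP)\subset\Omega_1$. This proves (iii). ∎

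## 6. Sufficiency in Theorem B

In suitable affine coordinates $z=(z',w)\in\mathbb C^d\times\mathbb C^k$, we have $0\in E=E'\times\mathbb C^k$, where $d\ge1$ and $E'$ contains no complex line. The set $E$ contains a complex hyperplane exactly when $d=1$.

Theorem A covers $k=0$. In each of the three remaining cases we verify the hypotheses of Proposition 4.3.

### Case 1: $E'=\{0\}$ and $m<n$

Let $\Omega_j=\{z'\ne0,\ |z|>j\}$.

(i) For $j\ge1$, $\Omega_j$ is the union of its Zariski open subsets $\{z_i\ne0,\ |z|>j\}$, $i\le d$. Via $z_i=e^\xi$, such a subset is covered by the complement of
$$\Big\{e^{2\operatorname{Re}\xi}+\sum_{l\ne i}|z_l|^2\le j^2\Big\}.$$
This set is convex and contains no complex line. So $\Omega_j$ is Oka by Proposition 5.2 and (Q3).

(ii) Use $r(z)=\max\{1,R/|z|\}\,z$ with $R$ slightly larger than $j+1$.

(iii) Let $a=(a',b)$ with $a'\ne0$. Write $v\perp a$ as $v=(\xi a'+v'',u)$ with $v''\perp a'$, so that $\xi|a'|^2+\langle u,b\rangle=0$. Put
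$$\sigma_a(v)=(e^\xi a'+v'',\,b+u).$$
This point never lies in $E$. From $e^{2\operatorname{Re}\xi}\ge1+2\operatorname{Re}\xi$ and $|\xi||a'|^2\le|u||b|$ we get
$$|\sigma_a(v)|^2\ge|a|^2+|v''|^2+|u|^2\ge|a|^2+\frac{|a'|^2}{|a|^2}|v|^2.$$
Near $bK$, take isometries $A(x):\mathbb C^m\to f(x)^\perp$ from Lemma 4.2. For a large constant $T$, Lemma 4.1 applies to $s(x,\zeta)=\sigma_{f(x)}(TA(x)\zeta)$ and $\Omega_{j+1}\subset\Omega_j$.

### Case 2: $k=1$ and $m\le n-2$

Here $m<d$. Let $\Omega_j=\{\operatorname{dist}(z',E')>j\}\times\mathbb C$. Conditions (i)–(iii) were verified for the first factor in the proof of Theorem A, and they pass to the product. In (iii), approximate the last component of $f$ on $K$ by a function in $\mathcal O(X)$.

### Case 3: $d,k\ge2$ and $m\le n-2$

Let $B_j=j\overline{\mathbb B}^d\times j\overline{\mathbb B}^k$ and $\Omega_j=\mathbb C^n\setminus(E\cup B_j)$.

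(i) Let $j\ge1$. The domain $Y=\mathbb C^d\setminus E'$ is Oka by Proposition 5.2. For $c\in j\mathbb B^k$, put
$$S_c=(Y\times\{c\})\cup\big(B_j\cap(Y\times\mathbb C^k)\big),\qquad Y_c=(Y\times\mathbb C^k)\setminus S_c=\Omega_j\setminus\{w=c\}.$$
By (Q3), it suffices to show that each $Y_c$ is Oka.

Over a closed ball $A\subset Y$, the set $S_c$ is compact and polynomially convex. Indeed, its hull lies in $A\times j\overline{\mathbb B}^k$. A point $(a,b)$ of this product outside $S_c$ has $|a|>j$ and $b_i\ne c_i$ for some $i$. It is separated from $S_c$ by $(w_i-c_i)\langle z',a\rangle^N$ for large $N$. So (Q4) applies to $Y_c\to Y$.

Let $(h,g)$ be a holomorphic map to $Y_c$ defined near a compact convex set $C\subset\mathbb C^l$. Let $C'$ be a small compact convex neighbourhood of $C$, and let $p:\mathbb C^l\to C'$ be the nearest point map. Approximate $h$ on $C'$ by an entire map $\tilde h:\mathbb C^l\to Y$. Then $(\tilde h,g\circ p)$ maps a neighbourhood $U$ of $C'$ into $Y_c$. Put
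$$\tilde g=c+\psi\cdot(g\circ p-c),$$
where $\psi\ge1$ is continuous, equals $1$ on $C'$, and is so large outside $U$ that $|\tilde g|>j$ there. This is possible because $g\ne c$ on $C'$.

Dilations of the fibres from $c$ with factor at least $1$ map $Y_c$ into itself. Hence $(\tilde h,\tilde g)$ is a continuous lift of $\tilde h$ to $Y_c$, holomorphic near $C$. By (Q4), it can be approximated on $C$ by entire maps to $Y_c$. Thus $Y_c$ is Oka.

(ii) Use the radial map of Case 1 with the norm $\max\{|z'|,|w|\}$. It maps $\mathbb C^n\setminus E$ into itself because $E$ is convex and $0\in E$.

(iii) Choose a neighbourhood $O\Subset X$ of $bK$ on which $\operatorname{dist}(f,E\cup B_j)\ge\eta>0$. Let $\nu_1(x)$ and $\nu_2(x)$ be the unit vectors pointing to $f(x)$ from its nearest points in $E$ and in $B_j$. They are continuous in $x$. By convexity,
$$f(x)+v\in\Omega_j\quad\text{whenever }|\langle v,\nu_i(x)\rangle|<\eta\text{ for }i=1,2.$$
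Fix $T$ so large that $f(x)+v\notin B_{j+1}$ for $x\in O$ and $|v|=T$.

Since $m<n-1$, Sard's theorem shows that continuous maps from $O$ to $\mathbb C^n$ or $\mathbb C^{n-1}$ are uniform limits of smooth nowhere vanishing maps. Apply Lemma 4.2 to such an approximation of $\nu_1$, obtaining $A_1(x):\mathbb C^{n-1}\to\mathbb C^n$. Apply it again to such an approximation of $A_1^*\nu_2$, obtaining $A_2(x):\mathbb C^m\to\mathbb C^{n-1}$.

If the approximations are close enough, the isometries $A=A_1A_2$ satisfy $|A^*\nu_i|<\eta/T$ for $i=1,2$. Lemma 4.1 now applies to $s(x,\zeta)=f(x)+TA(x)\zeta$. ∎

## 7. Necessity in Theorem B

Let $V\subset\mathbb C^n$ be a closed complex hypersurface and $e$ a unit vector. Put
$$R_e(z)=\inf\{|t|:z+te\in V\}.$$
Since $\mathbb C^n\setminus V$ is pseudoconvex, $-\log R_e$ is plurisubharmonic there, or identically $-\infty$ (Hartogs).

**Lemma 7.1.** *Let $H$ be a complex affine subspace parallel to $e$. If $R_e=\infty$ on a nonpluripolar subset of $H$, then every line $z+\mathbb Ce\subset H$ either misses $V$ or lies in $V$.*

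*Proof.* The function $-\log R_e$ must be identically $-\infty$ on the connected manifold $H\setminus V$. ∎

**Lemma 7.2.** *The image of a proper holomorphic map $F:\mathbb B^m\to\mathbb C^n$ contains no complex line.*

*Proof.* The map $F$ is finite. If a line lay in its image, the normalization of some irreducible curve in its preimage would be a finite branched cover of $\mathbb C$. Bounded holomorphic functions on such a cover are constant, by Liouville's theorem applied to the symmetric functions of their values on the fibres. The coordinates of $\mathbb B^m$ would then be constant on the curve, which is absurd. ∎

*Part 2.* Suppose $E$ contains a complex hyperplane but is not one. Then $E=E'\times\mathbb C^{n-1}$, where $E'\subset\mathbb C$ has at least two points. Let $X=\mathbb C^m$ and $K=\overline{\mathbb B}^m$. Take a pair $(K,f)$ with $f(X)$ in a small ball disjoint from $E$ and with $f_1$ nonconstant on $K$. If $E$ were $m$-avoidable, a close approximation $F$ would have a nonconstant entire component $F_1$ omitting $E'$. This contradicts Picard's theorem.

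*Part 1.* Suppose $E$ contains a complex line, with unit direction $e$, and is not a complex affine subspace. Then $E+\mathbb Ce=E$. Let $H$ be the complex affine hull of $E$, and pick $a\in H\setminus E$. The set $E$ is nonpluripolar in $H$, since it contains an open piece of a maximally totally real affine subspace of $H$.

Let $X=\mathbb B^{n-1}$ and $K=\frac12\overline{\mathbb B}^{n-1}$. Let $f:X\to\mathbb C^n\setminus E$ be an affine embedding with $f(0)=a$ that is transverse to the line $a+\mathbb Ce$.

If $E$ were $(n-1)$-avoidable, a close proper approximation $F$ would avoid $E$ and still meet this line. By Remmert's theorem, $V=F(X)$ is a closed hypersurface, and $R_e=\infty$ on $E$. Lemma 7.1 gives $a+\mathbb Ce\subset V$, contradicting Lemma 7.2. This completes the proof of Theorem B. ∎

## 8. Proofs of the corollaries

**Proof of Corollary C.** Write $z=(z',w)\in\mathbb C^{n-1}\times\mathbb C$.

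*Part 1.* The automorphism $(z',w)\mapsto(e^{iw/(2c)}z',w)$ maps $E_\phi$ onto
$$\{|z'|^2+e^{-\operatorname{Im}w/c}\le1\}.$$
This set is closed and convex and contains no complex line. Apply Theorem A and compose with the inverse automorphism.

*Part 2.* Let $V$ be a closed hypersurface disjoint from $E_\phi$. For $\operatorname{Im}w\ge0$ we have $|w+i|\ge1$ and $1+|z|\le2(1+|z'|)|w+i|$. Hence for every $\varepsilon\in(0,1]$ there is $C_\varepsilon>0$ such that
$$\operatorname{Im}w-\log|w+i|\le\varepsilon\log(1+|z'|)+C_\varepsilon\quad\text{on }V\cap\{\operatorname{Im}w\ge0\}.\tag{10}$$
Put
$$h(w)=\operatorname{Im}w-\log|w+i|-C_1-1,\qquad S=\{\operatorname{Im}w>0,\ h>0\}.$$
Then $S$ is nonempty and open, and $h$ is harmonic on $S$ and vanishes on $bS$. By (10), points of $V$ with $w\in S$ satisfy $|z'|>1$ and $h(w)\le\varepsilon\log|z'|+C_\varepsilon$.

Fix a unit vector $e\in\mathbb C^{n-1}\times\{0\}$. The function $h(w)-\varepsilon\log R_e(0,w)$ is subharmonic, or identically $-\infty$, on each component of $S$. It is bounded above both by $C_\varepsilon$ and by $h$. By the Phragmén–Lindelöf maximum principle, it is nonpositive. Letting $\varepsilon\to0$ gives $R_e(0,w)=\infty$ on $S$.

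Since $e$ was arbitrary, $V$ misses the open set $\mathbb C^{n-1}\times S$. Lemma 7.1 with $H=\mathbb C^n$ now shows that $V$ is invariant under translations by $\mathbb C^{n-1}\times\{0\}$. The last assertion follows from Lemma 7.2. ∎

**Proof of Corollary D.** For $n>m$, apply Theorem A to $E=\{\operatorname{Re}z_j\le0\text{ for all }j\}$, with $K$ a point. We obtain a holomorphic map $F:X\to\mathbb C^n$ with $\max_j\operatorname{Re}F_j(x)\to+\infty$ as $x\to\infty$. Hence both
$$(e^{F_1},\dots,e^{F_n}):X\to\mathbb C^n\qquad\text{and}\qquad\operatorname{Re}F:X\to\mathbb R^n$$
are proper. The first map is an immersion whenever $F$ is. Take $n=m+1$ and $n=2m$. ∎
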